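\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsthm, enumerate, mathtools}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
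\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\norm}{norm}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lei, Loeffler and Zerbes that the Beilinson--Flach elements yield an Euler system, and that the strict Selmer group of a Rankin--Selberg convolution is finite when the $p$-adic $L$-value at $s=1$ is nonzero. The norm relations are obtained as integral identities of cycles, for all prime powers at once, by listing the lattices that contain a given vector.
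\end{abstract}

\title{The Rankin--Selberg Euler system via lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Outline}

Lei, Loeffler and Zerbes \cite{LLZ14} attached an Euler system to a pair of modular forms of weight $2$, starting from explicit cycles ${}_c\Xi_{m,N,j}$ on $Y_1(N)^2$ over $\QQ(\mu_m)$. Their main result has two parts. The cycles satisfy norm relations governed by the Rankin--Selberg Euler factors (Theorems 3.3.2 and 3.4.1 of \emph{op.cit.}), and in consequence a strict Selmer group is finite when a $p$-adic $L$-value is nonzero (Theorem 7.4.2 of \emph{op.cit.}). Most of the labour goes into the primes not dividing $mN$. The norm from level $m\ell$ produces the Euler factor, and the norms from levels $mp^2$ and $mp^3$ are needed to control the classes at the bad primes. Each of the three norms is found by its own analysis of double cosets, and the results are combined by computer algebra.

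In this paper we prove both parts, in the same generality, by a shorter route. We first describe cycles by \emph{kernels}, which are integer-valued functions of two lattices and a vector $v$. Equality of kernels can be tested one $v$ at a time. Once $v$ is scaled to $1$, a lattice containing it has the form $[a,u]=a^{-1}(\ZZ u+\ZZ)$, and the kernel of ${}_c\Xi_{m,N,j}$ is
\[ \sum_{(a,mN)=1}\ \sum_{u \bmod \ZZ}\ [a,u]\otimes[a,u+a^2j/m] \]
(Proposition \ref{prop:kernel}). On these lattices the Hecke operator at $\ell\nmid N$ splits as $T=U+F$, just as it does on $q$-expansions. The norm relations then come from changing the summation variables in this one formula. This gives the relations for $\ell\mid N$ (Theorem \ref{thm:bad}) and for $\ell\nmid mN$ (Theorem \ref{thm:good}). The quadratic equation satisfied by $U$ then gives the norm from every level $m\ell^r$ (Theorem \ref{thm:powers}). The only property of Siegel units that we use is the distribution relation. We never have to find the irreducible components of a Hecke translate of a curve, or decide whether two curves coincide.

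We then pass to Galois cohomology (Corollary \ref{cor:classes}), check the local conditions (Proposition \ref{prop:local}), and deduce the finiteness theorem (Theorem \ref{thm:selmer}). As in \cite{LLZ14}, this last step relies on two external results, which we state in \S\ref{sect:inputs}. One is Rubin's general bound for Selmer groups. The other is the regulator formula of Bertolini, Darmon and Rotger, which concerns only the class with $m=1$; we quote it in the form given in \cite{KLZ20}. We invoke no result of \cite{LLZ14}. The further topics of that paper (complex regulators, $p$-adic families, and the explicit bound on the order of the Selmer group) are not revisited.

\subsection*{Remark on earlier work}
The closest precursor of our argument is \cite[Appendix A]{LLZ15}, which shortens the geometry of \cite{LLZ14} by means of auxiliary classes on products of modular curves of different levels; see also \cite[\S5]{KLZ17}. The operators $1-s_1s_2$ and $T_1-s_1T_2$ of \S\ref{sect:good} appear in \cite[Theorem 2.2.2]{LLZ15}. Here they are obtained without the auxiliary classes or the diagrams of degeneracy maps between them.

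A second approach to norm relations goes through local harmonic analysis. It uses either zeta integrals and multiplicity one \cite{LSZ,Grossi}, or the spherical function theory of Sakellaridis \cite{Groutides,CFL}. We need none of this theory, but we share some ideas with these works. The use of integer-valued functions as parameters for integral classes is found in \cite{Groutides,CFL}. Fixing the vector $v$ is a form of Rankin's unfolding, and corresponds to the passage to the mirabolic subgroup in \cite{Groutides}. For Siegel units as a distribution, see \cite{Colmez}.

Sections \ref{sect:coh} and \ref{sect:selmer} follow the strategy of \cite[\S\S6--7]{LLZ14}. The saving there comes from Theorem \ref{thm:powers}, which makes it unnecessary to introduce forms of level $Np$.

\section{Beilinson--Flach elements and their kernels}

We fix $N\ge5$, and an integer $c>1$ prime to $6N$. The integers $m\ge1$ and the primes $\ell$ below are always prime to $c$. We regard $\QQ(\mu_m)$ as a subfield of $\CC$, put $\zeta_m=e^{2\pi i/m}$, and write $\sigma_q$ for the automorphism $\zeta_m\mapsto\zeta_m^q$.

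\subsection{Cycles and Hecke correspondences}\label{sect:cycles}

Let $X$ be a smooth surface in characteristic $0$. By a \emph{cycle} on $X$ we mean a finite sum $\sum(C,\phi_C)$, where the $C$ are irreducible curves, $\phi_C$ is a nonzero rational function on $C$, and $\sum\operatorname{div}\phi_C=0$. Addition of cycles multiplies the functions. The cycles form a group $Z^2(X,1)$, whose quotient by the tame symbols is $\CH^2(X,1)$. They can be pulled back along \'etale maps, and pushed forward along finite maps by taking norms. Extension of the base field is injective on $Z^2(X,1)$, so identities between cycles may be checked over $\CC$.

Let $Y=Y_1(N)$ be the curve over $\QQ$ classifying elliptic curves $E$ with a point $P$ of exact order $N$. The upper half-plane $\cH$ is the universal cover of $Y(\CC)$, via $\tau\mapsto(\CC/(\ZZ\tau+\ZZ),1/N)$.

For a prime $\ell$, let $Y'$ classify isogenies $(E,P)\to(E',P')$ of degree $\ell$ between two such pairs. The source and target give finite \'etale maps $\varpi_1,\varpi_2:Y'\to Y$. We put
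\[ T=(\varpi_2)_*\varpi_1^*,\qquad\text{and, if $\ell\nmid N$,}\qquad S=\langle\ell\rangle_*,\quad\text{where }\langle\ell\rangle(E,P)=(E,\ell P).\]
On $Y^2$, a subscript $1$ or $2$ indicates the factor on which an operator acts. In \cite{LLZ14} the operator $T$ is called $T'_\ell$ or $U'_\ell$, and $S$ is called $\langle\ell^{-1}\rangle$.

\subsection{Siegel units and Beilinson--Flach elements}\label{sect:BF}

By \cite[Proposition 1.3]{Kato}, each elliptic curve $E$ carries a canonical function ${}_c\theta_E$ with divisor $c^2(0)-E[c]$, compatible with base change. For an isogeny $h:E\to E'$ of degree prime to $c$, it satisfies
\begin{equation}\label{eq:dist}
 {}_c\theta_{E'}(P')=\prod_{h(P)=P'}{}_c\theta_E(P).
\end{equation}
The Siegel unit ${}_cg_{0,1/m^2N}$ on $Y_1(m^2N)$ is the function $(E,P)\mapsto{}_c\theta_E(P)$.

Let $\pr:Y_1(m^2N)\to Y$ be the finite \'etale map $(E,P)\mapsto(E,m^2P)$. For $j\in\ZZ/m\ZZ$ we define a second map to $Y$, over $\QQ(\mu_m)$, by
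\begin{equation}\label{eq:kappa}
 \kappa_j(E,P)=\big(E/\langle Q+jNP,\ mNP\rangle,\ mP\big).
\end{equation}
Here $Q\in E[m]$ is determined modulo $\langle mNP\rangle$ by the condition $e_m(Q,mNP)=\zeta_m$, the Weil pairing being normalized so that $e_m(\tau/m,1/m)=\zeta_m$ on $\CC/(\ZZ\tau+\ZZ)$. Taking $P=1/m^2N$ and $Q=\tau/m$ shows that $\kappa_j$ is the map $\tau\mapsto\tau+j/m$. The following is therefore the cycle ${}_c\Xi_{m,N,j}$ of \cite[Definition 2.7.3]{LLZ14}.

\begin{definition}
The Beilinson--Flach element $\Xi_{m,j}\in Z^2(Y^2\otimes\QQ(\mu_m),1)$ is
\[ \Xi_{m,j}=(\pr\times1)_*\big(\text{graph of }\kappa_j,\ {}_cg_{0,1/m^2N}\big).\]
\end{definition}

Conjugating \eqref{eq:kappa} by $\sigma_q$ replaces $Q$ by $qQ$, which has the same effect as replacing $j$ by $q^{-1}j$. Hence
\begin{equation}\label{eq:galois}
 \sigma_q\,\Xi_{m,j}=\Xi_{m,q^{-1}j}.
\end{equation}
In particular, if $j$ is an integer prime to $\ell$ and $r\ge1$, the Galois norm from $\QQ(\mu_{m\ell^r})$ to $\QQ(\mu_m)$ is given by
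\begin{equation}\label{eq:norm}
 \norm_m^{m\ell^r}\Xi_{m\ell^r,j}=\sum_{\substack{k\in\ZZ/m\ell^r\ZZ\\ k\equiv j \bmod m,\ \ell\nmid k}}\Xi_{m\ell^r,k}.
\end{equation}

\subsection{Marked lattices}

Let $W$ be the group of functions $w_1\tau+w_2$ on $\cH$, where $w_1,w_2$ are rational numbers with denominators prime to $c$. A \emph{lattice} is a subgroup $L\subset W$ lying between $n(\ZZ\tau+\ZZ)$ and $n^{-1}(\ZZ\tau+\ZZ)$ for some $n$ prime to $c$. It defines a family $\CC/L$ of elliptic curves over $\cH$.

Let $\cS$ be the group of functions $W\to\ZZ$ generated by the indicator functions $1_{w+L}$, for $L$ a lattice and $w\notin L$. All these functions vanish at $0$.

\begin{lemma}
There is a homomorphism $\Theta:\cS\to\cO(\cH)^\times$ such that $\Theta(1_{w+L})={}_c\theta_{\CC/L}(w)$.
\end{lemma}

\begin{proof}
The right-hand side is a unit, since $w$ is a nonzero section of order prime to $c$. By \eqref{eq:dist}, it is unchanged when $w+L$ is cut into cosets of a sublattice. Any finite collection of cosets can be cut into cosets of a single lattice, and the indicator functions of these are linearly independent.
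\end{proof}

\begin{definition}
A \emph{marked lattice} is a coset $x=v+NL$, where $L$ is a lattice and $v\in L$ has order $N$ in $L/NL$. We write $\cL$ for the set of marked lattices, and $\pi_x:\cH\to Y(\CC)$ for the map given by the pair $(\CC/L,v/N)$.
\end{definition}

For nonzero $v\in W$, let $\cL_v$ be the set of marked lattices which contain $v$. Any lattice containing $v$ can be written as
\[ L=\frac va\,(\ZZ u+\ZZ),\]
where $a\ge1$ is an integer and $u:\cH\to\cH$ is a fractional linear map. The integer $a$ is unique, and $u$ is unique modulo $\ZZ$. The vector $v$ has order $M$ in $L/ML$ exactly when $(a,M)=1$.

\begin{notation}
When $v$ is given and $(a,N)=1$, we write $[a,u]$ for the element $v+NL$ of $\cL_v$.
\end{notation}

Every element of $\cL_v$ has this form. The map $\pi_{[a,u]}$ is the composite of $u$, the usual uniformization, and $\langle a\rangle$. So every $\pi_x$ is a universal covering.

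We let $T$ and $S$ act on marked lattices as follows: $Tx$ is the formal sum of the marked lattices $x'\supset x$ whose lattice contains that of $x$ with index $\ell$, and $S(v+NL)=v+N\ell^{-1}L$ if $\ell\nmid N$. Both operators enlarge cosets, so they preserve $\ZZ[\cL_v]$ for every $v$.

\subsection{Kernels}

On a complex surface we may form locally finite sums of pairs consisting of an irreducible analytic curve and a nonzero meromorphic function on it. These can be pulled back along coverings. They can also be pushed forward along finite coverings, by adding the contributions of the sheets. On algebraic cycles this recovers the operations of \S\ref{sect:cycles}, since the norm of a function is the product of its values on a fibre.

A finite covering of $\cH$ is a disjoint union of copies of $\cH$. So if $\varpi:C\to Y$ is finite \'etale and $z$ is a cycle on $C\times Y$, then
\begin{equation}\label{eq:sheets}
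 (\pi_x\times1)^*(\varpi\times1)_*z=\sum_h(h\times1)^*z,
\end{equation}
where $h:\cH\to C(\CC)$ runs over the lifts of $\pi_x$.

\begin{definition}
A \emph{kernel} is a family of functions $K(x,y)\in\cS$, indexed by $x,y\in\cL$, such that $K(x,y)$ is supported in $x\cap y$ and, for each $x$, is zero for all but finitely many $y$. It \emph{represents} a cycle $z$ on $Y^2\otimes\CC$ if
\[ (\pi_x\times1)^*z=\sum_y\big(\text{graph of }\pi_y,\ \Theta(K(x,y))\big)\qquad\text{for every }x\in\cL.\]
The \emph{value} of $K$ at a nonzero $v\in W$ is the formal, possibly infinite, sum
\[ K_v=\sum_{x,y\in\cL_v}K(x,y)(v)\cdot x\otimes y.\]
\end{definition}

The graphs in this definition need not be distinct. A kernel is determined by its values. It represents at most one cycle, since $\pi_x\times1$ is a surjective covering. Sums and differences of kernels represent the sums and differences of the corresponding cycles.

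Each marked lattice occurs in $Tx$ or $Sx$ for only finitely many $x$. So $T_1=T\otimes1$, $T_2=1\otimes T$, $S_1$ and $S_2$ make sense on infinite sums such as $K_v$.

\begin{proposition}\label{prop:hecke}
Suppose that $K$ represents $z$, and let $R$ be one of $T_1,T_2,S_1,S_2$. Then $Rz$ is represented by a kernel whose value at each $v$ is $RK_v$.
\end{proposition}

\begin{proof}
Write $x\to x'$ when $x'$ occurs in $Tx$. By the moduli description of $Y'$, the lifts $h$ of $\pi_x$ through $\varpi_2$ correspond to the arrows $x'\to x$, with $\varpi_1h=\pi_{x'}$. So \eqref{eq:sheets} gives
\[(\pi_x\times1)^*T_1z=\sum_{x'\to x}(\pi_{x'}\times1)^*z,\]
and $T_1z$ is represented by the kernel $\sum_{x'\to x}K(x',y)$.

Likewise the lifts $h$ of $\pi_y$ through $\varpi_1$ correspond to the arrows $y\to y'$, with $\varpi_2h=\pi_{y'}$. Thus $T_2$, which commutes with $(\pi_x\times1)^*$, sends $(\text{graph of }\pi_y,\phi)$ to $\sum_{y\to y'}(\text{graph of }\pi_{y'},\phi)$. So $T_2z$ is represented by $\sum_{y'\to y}K(x,y')$.

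Finally, $S$ permutes $\cL$, and $\pi_{Sx}=\langle\ell\rangle\circ\pi_x$. So $S_1z$ and $S_2z$ are represented by $K(S^{-1}x,y)$ and $K(x,S^{-1}y)$. These four kernels have the stated values.
\end{proof}

\begin{proposition}\label{prop:kernel}
The cycle $\Xi_{m,j}$ is represented by a kernel whose value at each $v$ is
\begin{equation}\label{eq:Delta}
 \Delta_{m,j}=\sum_{\substack{[a,u]\in\cL_v\\ (a,m)=1}}[a,u]\otimes\Big[a,u+\frac{a^2j}m\Big].
\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in\cL$, with lattice $L$. The lifts of $\pi_x$ through $\pr$ are the pairs $h_v=(\CC/L,P)$ with $P=v/m^2N$, where $v\in x$ is taken modulo $m^2NL$ and has order $m^2N$ in $L/m^2NL$. If we write $x=[a,u]$ as an element of $\cL_v$, the condition on the order says that $(a,m)=1$. The Siegel unit pulls back along $h_v$ to ${}_c\theta_{\CC/L}(v/m^2N)=\Theta(1_{v+m^2NL})$.

We now compute $\kappa_j\circ h_v$. The lattice $L$ has the basis $\omega_1=uv/a$, $\omega_2=v/a$. We have $mNP=a\omega_2/m$, so in \eqref{eq:kappa} we may choose $Q$ with $aQ=\omega_1/m$. As $a$ is prime to $m$, the subgroup in \eqref{eq:kappa} is generated by
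\[ \frac{\omega_2}m\qquad\text{and}\qquad a(Q+jNP)=\frac1m\Big(\omega_1+\frac{a^2j}m\,\omega_2\Big).\]
It is therefore $m^{-1}L'/L$, where $L'=\frac va\big(\ZZ(u+a^2j/m)+\ZZ\big)$. Multiplying by $m$, we find that $\kappa_j\circ h_v=(\CC/L',v/N)=\pi_y$, with
\[ y=v+NL'=[a,u+a^2j/m].\]
The lattice $m^{-1}L'$ and its coset $y/mN=mP+m^{-1}L'$ depend only on the point $P$. Hence $y$ depends only on $v$ modulo $m^2NL$.

Let $K(x,y)$ be the indicator function of the union of those cosets $v+m^2NL$ which give rise to $y$. By \eqref{eq:sheets}, the kernel $K$ represents $\Xi_{m,j}$. Its value at $v$ is \eqref{eq:Delta}.
\end{proof}

The two propositions give the principle on which the next section rests.

\begin{corollary}\label{cor:transfer}
Let $R_1,\dots,R_n$ be polynomials in $T_1,T_2,S_1,S_2$ with integer coefficients. If $\sum_iR_i\Delta_{m_i,j_i}=0$ for every nonzero $v\in W$, then $\sum_iR_i\Xi_{m_i,j_i}=0$. \qed
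\end{corollary}

\section{Norm relations}

In this section we fix a nonzero $v\in W$ and compute with formal sums over $\cL_v\times\cL_v$. The three theorems are identities in $Z^2(Y^2\otimes\QQ(\mu_m),1)$, and so hold also in $\CH^2(Y^2\otimes\QQ(\mu_m),1)$.

\subsection{Splitting the Hecke operator}

The lattices containing $\ZZ u+\ZZ$ with index $\ell$ are $\ZZ\frac{u+i}\ell+\ZZ$, for $i$ modulo $\ell$, and $\ell^{-1}(\ZZ\ell u+\ZZ)$. Accordingly we have
\[ T=\begin{cases}U&\text{if }\ell\mid N,\\ U+F&\text{if }\ell\nmid N,\end{cases}\qquad\text{where}\quad U[a,u]=\sum_{i\bmod\ell}\Big[a,\frac{u+i}\ell\Big],\quad F[a,u]=[\ell a,\ell u].\]
If $\ell\nmid N$, then $S[a,u]=[\ell a,u]$. So $S$ commutes with $U$ and $F$, and
\begin{equation}\label{eq:FU}
 FU=\ell S.
\end{equation}
The operators $U$ and $F$ depend on $v$. This does no harm, since they will be eliminated before Corollary \ref{cor:transfer} is applied.

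Each $[a,u]$ occurs exactly once in $U[a,\ell u]$, and in no other $U[a',u']$. Therefore
\begin{equation}\label{eq:U1}
 U_1\Delta_{m,j}=\sum_{(a,m)=1}[a,u]\otimes\Big[a,\ell u+\frac{a^2j}m\Big].
\end{equation}
Let $D_{m,j}$ be the part of the sum $\Delta_{m,j}$ in which $\ell\nmid a$. It is all of $\Delta_{m,j}$ if $\ell\mid mN$.

\begin{lemma}\label{lem:UU}
We have
\[ U_1U_2D_{m,j}=\sum_{\substack{k\in\ZZ/m\ell\ZZ\\ k\equiv j\bmod m}}\Delta_{m\ell,k}.\]
If $\ell\nmid m$, then exactly one $k$ in this sum is divisible by $\ell$, and its term is $D_{m,\ell^{-1}j}$.
\end{lemma}

\begin{proof}
Since $U$ does not change $a$, formula \eqref{eq:U1} gives
\[ U_1U_2D_{m,j}=\sum_{(a,m\ell)=1}\ \sum_{i\bmod\ell}[a,u]\otimes\Big[a,u+\frac{a^2j+im}{m\ell}\Big].\]
As $a$ is invertible modulo $m\ell$, the residues $a^2j+im$ are precisely the residues $a^2k$ with $k\equiv j\bmod m$. For the last assertion, write $k=\ell j'$. Then $j'\equiv\ell^{-1}j\bmod m$, and $\Delta_{m\ell,\ell j'}=D_{m,j'}$ by \eqref{eq:Delta}.
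\end{proof}

\subsection{The norm relation for \texorpdfstring{$\ell\mid N$}{l dividing N}}

\begin{theorem}\label{thm:bad}
Let $\ell\mid N$, and let $j$ be an integer prime to $\ell$. Then
\[ \norm_m^{m\ell}\Xi_{m\ell,j}=\begin{cases}T_1T_2\,\Xi_{m,j}&\text{if }\ell\mid m,\\ (T_1T_2-\sigma_\ell)\,\Xi_{m,j}&\text{if }\ell\nmid m.\end{cases}\]
\end{theorem}

\begin{proof}
Here $U=T$ and $D_{m,j}=\Delta_{m,j}$. Apply Corollary \ref{cor:transfer} to Lemma \ref{lem:UU}, and use \eqref{eq:galois} and \eqref{eq:norm}.
\end{proof}

\subsection{The norm relation for \texorpdfstring{$\ell\nmid mN$}{l prime to mN}}\label{sect:good}

For the rest of this section, let $\ell\nmid mN$. We write $\sigma=\sigma_\ell$, and put
\[ s_1=\sigma^{-1}S_1,\qquad s_2=\sigma^{-1}S_2,\qquad A=T_1-s_1T_2,\qquad B=T_2-s_2T_1.\]
Every class modulo $m$ contains an integer $j$ prime to $\ell$.

\begin{theorem}\label{thm:good}
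For any integer $j$ prime to $\ell$,
\[ \norm_m^{m\ell}\Xi_{m\ell,j}=\big(AB-\sigma(1-s_1s_2)(1-\ell s_1s_2)\big)\,\Xi_{m,j}.\]
\end{theorem}

When multiplied out, the operator on the right is the one in \cite[Theorem 3.4.1]{LLZ14}:
\begin{equation}\label{eq:expanded}
 -\sigma+T_1T_2+\big((\ell+1)S_1S_2-S_1T_2^2-T_1^2S_2\big)\sigma^{-1}+S_1S_2T_1T_2\,\sigma^{-2}-\ell S_1^2S_2^2\,\sigma^{-3}.
\end{equation}

For the proof we treat all $j$ together. Let $\Delta$ and $D$ be the families $(\Delta_{m,j})$ and $(D_{m,j})$, indexed by $j\in\ZZ/m\ZZ$. We let $\sigma$ act on such families by replacing $j$ with $\ell^{-1}j$. This matches the Galois action \eqref{eq:galois}, because the Hecke operators are defined over $\QQ$. The operators $\sigma,s_1,s_2$ commute with all the others, and operators on different factors commute with each other.

\begin{lemma}\label{lem:exchange}
We have
\[ D=(1-s_1s_2)\Delta,\qquad F_2\Delta=s_2U_1\Delta,\qquad F_1\Delta=s_1U_2\Delta.\]
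\end{lemma}

\begin{proof}
The $j$-th member of $s_1s_2\Delta$ is $\sum[\ell a,u]\otimes[\ell a,u+(\ell a)^2j/m]$, which is the part of $\Delta_{m,j}$ omitted from $D_{m,j}$. By \eqref{eq:U1}, the $j$-th member of $s_2U_1\Delta$ is
\[ \sum_{(a,m)=1}[a,u]\otimes\Big[\ell a,\ell u+\frac{a^2\ell j}m\Big]=F_2\Delta_{m,j}.\]
Exchanging the two factors turns $\Delta_{m,j}$ into $\Delta_{m,-j}$, so the third identity follows from the second.
\end{proof}

\begin{proposition}\label{prop:four}
We have
\[ U_1D=A\Delta,\qquad U_2D=B\Delta,\qquad U_1U_2D=\big(AB+\ell\sigma s_1s_2(1-s_1s_2)\big)\Delta.\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:exchange},
\[ A\Delta=U_1\Delta+(F_1-s_1U_2)\Delta-s_1F_2\Delta=U_1\Delta-s_1s_2U_1\Delta=U_1D,\]
and symmetrically $B\Delta=U_2D$. The operator $F_2-s_2U_1$ kills $\Delta$, and hence also kills $D$. Using \eqref{eq:FU}, we obtain
\[ BA\Delta=BU_1D=U_1U_2D+U_1(F_2-s_2U_1)D-s_2F_1U_1D=U_1U_2D-\ell\sigma s_1s_2D.\qedhere\]
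\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
By Lemma \ref{lem:UU}, the sum of the $\Delta_{m\ell,k}$ with $k\equiv j\bmod m$ and $\ell\nmid k$ is the $j$-th member of $(U_1U_2-\sigma)D$. By Proposition \ref{prop:four}, this family equals
\[ \big(AB+\ell\sigma s_1s_2(1-s_1s_2)-\sigma(1-s_1s_2)\big)\Delta.\]
Now apply Corollary \ref{cor:transfer} and \eqref{eq:norm}.
\end{proof}

\subsection{Higher powers of \texorpdfstring{$\ell$}{l}}

Let $\cR=\ZZ[T_1,T_2,S_1,S_2,\sigma^{\pm1}]$, and let
\[ \cR'=\cR[X_1,X_2]\big/\big(X_1^2-T_1X_1+\ell S_1,\ X_2^2-T_2X_2+\ell S_2\big).\]
This is a free $\cR$-module with basis $1,X_1,X_2,X_1X_2$. Define an $\cR$-linear map $\lambda:\cR'\to\cR$ by
\[ \lambda(1)=1-s_1s_2,\quad\lambda(X_1)=A,\quad\lambda(X_2)=B,\quad\lambda(X_1X_2)=AB+\ell\sigma s_1s_2(1-s_1s_2).\]

\begin{theorem}\label{thm:powers}
For every $r\ge1$ and every integer $j$ prime to $\ell$,
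\[ \norm_m^{m\ell^r}\Xi_{m\ell^r,j}=\lambda\big((X_1X_2)^{r-1}(X_1X_2-\sigma)\big)\,\Xi_{m,j}.\]
\end{theorem}

\begin{proof}
We claim that $U_1^{r_1}U_2^{r_2}D=\lambda(X_1^{r_1}X_2^{r_2})\Delta$ for all $r_1,r_2\ge0$. For $r_1,r_2\le1$ this was shown in \S\ref{sect:good}. By \eqref{eq:FU} we have $U^{n+2}=TU^{n+1}-\ell SU^n$, so both sides obey the same recurrence in each exponent, and the claim follows.

Now apply Lemma \ref{lem:UU} at the levels $m,m\ell,\dots,m\ell^{r-1}$ in turn. It shows that the sum of the $\Delta_{m\ell^r,k}$, over the $k$ appearing in \eqref{eq:norm}, is the $j$-th member of $(U_1U_2)^{r-1}(U_1U_2-\sigma)D$. The claim and Corollary \ref{cor:transfer} finish the proof.
\end{proof}

\section{Galois cohomology classes}\label{sect:coh}

\subsection{Beilinson--Flach classes}

Let $f,g$ be normalized cuspidal eigenforms of weight $2$, with levels $N_f,N_g$ dividing $N$ and characters $\eps_f,\eps_g$. Put $\eps=\eps_f\eps_g$. Let $\fp\mid p$ be a prime of a number field containing their coefficients, and let $\cO$ be the completed ring of integers at $\fp$.

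We recall the usual realization of the Galois representations. Let $\bV_f$ be the largest quotient of $H^1_{\text{\'et}}(Y_1(N_f)_{\overline\QQ},\cO(1))[1/p]$ on which the operator $T$ at each prime $\ell$ acts as $a_\ell(f)$. It is two-dimensional, and dual to the cohomological representation attached to $f$. For $\ell\nmid N_f$ the operator $S$ acts on it as $\eps_f(\ell)$. If also $\ell\ne p$, the arithmetic Frobenius $\Frob_\ell$ has characteristic polynomial $X^2-a_\ell(f)X+\ell\eps_f(\ell)$. Let $\bT_f\subset\bV_f$ be the image of the integral cohomology, and put
\[ \bT=\bT_f\otimes_\cO\bT_g,\qquad\bV=\bT[1/p].\]
The lattice $\bT$ is the one denoted by $T_{\cO_\fp}(f,g)^*$ in \cite{LLZ14}.

The affine surface $Y^2_{\overline\QQ}$ has no cohomology in degree $3$. So for any number field $k$, the \'etale regulator \cite{Huber} and the Hochschild--Serre spectral sequence \cite{Jannsen} give a map
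\[ \CH^2(Y^2\otimes k,1)\to H^1\big(k,H^2_{\text{\'et}}(Y^2_{\overline\QQ},\Zp(2))\big).\]
It commutes with correspondences and takes norms to corestrictions. We compose it with pushforward to $Y_1(N_f)\times Y_1(N_g)$ and the K\"unneth projection to $\bT$.

\begin{definition}
We write $\bz_m\in H^1(\QQ(\mu_m),\bT)$ for the image of $\Xi_{m,1}$.
\end{definition}

For $\ell\nmid N$, let $P_\ell(X)$ be the Rankin--Selberg Euler factor of $f$ and $g$. It is obtained from
\[ 1-T_1T_2X+\big(\ell T_1^2S_2+\ell S_1T_2^2-2\ell^2S_1S_2\big)X^2-\ell^2S_1S_2T_1T_2X^3+\ell^4S_1^2S_2^2X^4\]
by substituting $a_\ell(f),a_\ell(g),\eps_f(\ell),\eps_g(\ell)$ for $T_1,T_2,S_1,S_2$.

\begin{corollary}\label{cor:classes}
If $\ell\nmid mN$, then
\[ \cores_m^{m\ell}\bz_{m\ell}=\sigma_\ell\Big((\ell-1)\big(1-\eps(\ell)\sigma_\ell^{-2}\big)-\ell P_\ell(\ell^{-1}\sigma_\ell^{-1})\Big)\bz_m.\]
If $\ell\mid N$ and $N_f=N_g=N$, then $\cores_m^{m\ell}\bz_{m\ell}$ equals $a_\ell(f)a_\ell(g)\bz_m$ when $\ell\mid m$, and $(a_\ell(f)a_\ell(g)-\sigma_\ell)\bz_m$ when $\ell\nmid m$.
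\end{corollary}

\begin{proof}
Substitute the Hecke eigenvalues in \eqref{eq:expanded} and in Theorem \ref{thm:bad}.
\end{proof}

\subsection{Local properties away from \texorpdfstring{$p$}{p}}

In this subsection we suppose that $p\nmid cmN$, and write $\sigma=\sigma_p$. Let $\alpha,\beta$ be the roots of $X^2-a_p(f)X+p\eps_f(p)$, and let $\gamma,\delta$ be the corresponding roots for $g$. We may enlarge $\cO$ to contain them, since this does not affect whether a class is unramified. Write
\[ q(X)=(X-\alpha\delta)(X-\beta\gamma)(X-\beta\delta)=\sum_{i=0}^3q_iX^i.\]
The next lemma plays the role of the $p$-stabilization formula \cite[Corollary 6.7.8]{LLZ14}, and uses the same cubic polynomial.

\begin{lemma}\label{lem:stab}
For all $r\ge1$ we have, in $H^1(\QQ(\mu_m),\bV)$,
\[ \sum_{i=0}^3q_i\cores_m^{mp^{r+i}}\bz_{mp^{r+i}}=(\alpha\gamma)^{r+1}\,\xi\,\bz_m,\]
where
\[ \xi=(\alpha\gamma-\beta\delta)(\alpha\gamma-\sigma)\Big(1-\frac{\beta\gamma}{p\sigma}\Big)\Big(1-\frac{\alpha\delta}{p\sigma}\Big)\Big(1-\frac{\beta\delta}{p\sigma}\Big).\]
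\end{lemma}

\begin{proof}
By Theorem \ref{thm:powers} with $\ell=p$, we must evaluate $\lambda\big(q(X_1X_2)(X_1X_2)^{r-1}(X_1X_2-\sigma)\big)$ when
\[ T_1=\alpha+\beta,\qquad pS_1=\alpha\beta,\qquad T_2=\gamma+\delta,\qquad pS_2=\gamma\delta.\]
The asserted value is a polynomial identity, so we may treat $\alpha,\beta,\gamma,\delta$ as indeterminates. An identity in $\cR'$ can then be checked at the four points $X_1\in\{\alpha,\beta\}$, $X_2\in\{\gamma,\delta\}$. With $e=(X_1-\beta)(X_2-\delta)$, this gives
\[ q(X_1X_2)(X_1X_2)^{r-1}(X_1X_2-\sigma)=(\alpha\gamma)^r(\alpha\gamma-\beta\delta)(\alpha\gamma-\sigma)\,e.\]
It remains to compute $\lambda(e)$. Put $(b_1,b_2,b_3)=(\beta\gamma,\alpha\delta,\beta\delta)/p\sigma$. Then
\[ A-\beta=\alpha(1-b_1-b_3),\qquad B-\delta=\gamma(1-b_2-b_3),\qquad s_1s_2=b_1b_2,\qquad p\sigma s_1s_2=\alpha\gamma b_3.\]
Hence
\begin{align*}
 \lambda(e)&=(A-\beta)(B-\delta)-\beta\delta s_1s_2+p\sigma s_1s_2(1-s_1s_2)\\
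 &=\alpha\gamma\big((1-b_1-b_3)(1-b_2-b_3)-b_3^2+b_3(1-b_1b_2)\big)\\
 &=\alpha\gamma(1-b_1)(1-b_2)(1-b_3).\qedhere
\end{align*}
\end{proof}

We call a class in $H^1(k,\bT)$ or $H^1(k,\bV)$ \emph{finite away from $p$} if its image in $H^1(I,\bV)$ is zero for the inertia group $I$ of every prime of $k$ not above $p$. This is the Bloch--Kato condition $H^1_f$ at those primes. It is preserved by restriction and by the Galois action.

\begin{proposition}\label{prop:local}
Suppose that $v_p(\alpha\gamma)<1$, and that $\alpha/\gamma$ is not a root of unity. Then $\bz_m$ is finite away from $p$.
\end{proposition}

\begin{proof}
We use the familiar argument with universal norms (compare \cite[\S B.3]{Rubin} and \cite[Proposition 6.6.2]{LLZ14}). Fix a prime of $\QQ(\mu_m)$ not above $p$, with inertia group $I$ and Frobenius $\varphi$. It is unramified in $\QQ(\mu_{mp^r})$, and its residue degree $n_r$ in that field satisfies $n_{r+1}=pn_r$ for large $r$. The module $M=H^1(I,\bT)$ is finitely generated over $\Zp$ \cite[Proposition B.2.7]{Rubin}, so its increasing submodules $M_r=M^{\varphi^{n_r}=1}$ are eventually constant.

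The localization of a corestriction is the sum of the local corestrictions. Therefore any class corestricted from $\QQ(\mu_{mp^r})$ has image in $M$ lying in
\[ (1+\varphi+\dots+\varphi^{n_r-1})M_r\subseteq p^{r-r_0}M\qquad(r\ge r_0),\]
for a suitable fixed $r_0$. By Lemma \ref{lem:stab}, the image of $\xi\bz_m$ in $M[1/p]$ lies in $p^{r-r_0}(\alpha\gamma)^{-r-1}$ times the image of $M$, for all large $r$. As $v_p(\alpha\gamma)<1$, it is zero. Thus $\xi\bz_m$ is finite away from $p$.

It remains to see that $\xi$ is invertible in $\cO[1/p][\Gal(\QQ(\mu_m)/\QQ)]$. Since $\sigma$ has finite order, it suffices that $\alpha\gamma\ne\beta\delta$ and that none of $\alpha\gamma$, $\beta\gamma/p$, $\alpha\delta/p$, $\beta\delta/p$ is a root of unity. We have $v_p(\beta\delta)=2-v_p(\alpha\gamma)>1$, which gives the first and last of these conditions. The number $\alpha\gamma$ has complex absolute value $p$. Finally, $\beta\gamma/p=\eps_f(p)\gamma/\alpha$ and $\alpha\delta/p=\eps_g(p)\alpha/\gamma$ are not roots of unity, by hypothesis.
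\end{proof}

\section{Bounding the strict Selmer group}\label{sect:selmer}

From now on $f$ and $g$ are newforms, $N=N_fN_g$, and $p\ge5$ is prime to $N$. We choose $c>1$ prime to $6Np$.

Put $\bT^\vee(1)=\Hom(\bT,\mu_{p^\infty})$. The \emph{strict Selmer group} $\Sel_{\{p\}}(\QQ,\bT^\vee(1))$ consists of the classes in $H^1(\QQ,\bT^\vee(1))$ which vanish locally at $p$ and, at every other prime $q$, come from unramified classes in $H^1(\QQ_q,\bV^*(1))$.

\subsection{Rubin's theorem and the regulator formula}\label{sect:inputs}

We state the following general theorem only for the representation at hand.

\begin{theorem}[{Rubin, \cite[Theorem 2.2.3 and \S9.1]{Rubin}}]\label{thm:rubin}
Suppose given classes $\bc_m\in H^1(\QQ(\mu_m),\bT)$, for all squarefree $m$ prime to $Npc$, such that
\[ \cores_m^{m\ell}\bc_{m\ell}=p_\ell(\sigma_\ell^{-1})\,\bc_m\quad(\ell\nmid mNpc),\qquad\text{where }p_\ell(X)=\det\big(1-\Frob_\ell^{-1}X\mid\bV^*(1)\big).\]
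Assume that:
\begin{enumerate}[(a)]
 \item every $\bc_m$ is finite away from $p$, and $\bc_1$ is not torsion;
 \item $\bV$ is irreducible;
 \item there are $\nu_1,\nu_2\in G_{\QQ(\mu_{p^\infty})}$ such that $\bV/(\nu_1-1)\bV$ is one-dimensional and $\nu_2-1$ is injective on $\bV$.
\end{enumerate}
Then $\Sel_{\{p\}}(\QQ,\bT^\vee(1))$ is finite.
\end{theorem}

From the characteristic polynomials of Frobenius we see that $p_\ell(X)=P_\ell(\ell^{-1}X)$.

When $f$ is ordinary at $\fp$, we take $\alpha$ to be the unit root. We then write $L_p(f,g,s)$ for Hida's $p$-adic $L$-function attached to the series $L_{(N)}(\eps,2s-2)\sum a_n(f)a_n(g)n^{-s}$. It is defined by interpolating critical values along the Hida family through $f$.

\begin{theorem}[{Bertolini--Darmon--Rotger \cite{BDR}; in this generality \cite[Theorem 6.5.9]{KLZ20}}]\label{thm:BDR}
Suppose that $f$ is ordinary at $\fp$, and that
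\[ \cE=\Big(1-\frac{\beta\gamma}p\Big)\Big(1-\frac{\beta\delta}p\Big)\Big(1-\frac1{\alpha\gamma}\Big)\Big(1-\frac1{\alpha\delta}\Big)\]
is nonzero. Then $\bz_1$ is crystalline at $p$, and its Bloch--Kato logarithm satisfies
\[ \langle\log\bz_1,\eta_f\otimes\omega_g\rangle=C\cdot\big(c^2-\eps(c)^{-1}\big)\cdot\frac{(1-\beta/p\alpha)(1-\beta/\alpha)}{\cE}\cdot L_p(f,g,1).\]
Here $\eta_f$ and $\omega_g$ are the unit-root and holomorphic de Rham classes of $f$ and $g$, and $C$ is a nonzero constant depending on their normalizations.
\end{theorem}

The references compute the syntomic regulator, which corresponds to the \'etale one under the Bloch--Kato exponential \cite[\S2]{KLZ20}. The factor involving $c$ accounts for our use of ${}_cg_{0,1/N}=g_{0,1/N}^{c^2}\,g_{0,c/N}^{-1}$ in place of $g_{0,1/N}$.

\subsection{The image of Galois}

\begin{assumption}\label{assump}
In addition to $p\ge5$ and $p\nmid N$, we assume the following.
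\begin{enumerate}[(i)]
 \item The character $\eps$ is nontrivial.
 \item We have $\cO=\Zp$, and the representations $\rho_f,\rho_g:G_\QQ\to\GL_2(\Zp)$ on $\bT_f,\bT_g$ are surjective.
 \item There is a prime $q\nmid Np$ with $\eps_f(q)=\eps_g(q)=1$ and $a_q(f)\not\equiv\pm a_q(g)\bmod\fp$.
 \item The form $f$ is ordinary at $\fp$, and the root $\gamma$ can be chosen so that $v_p(\gamma)<1$ and $\alpha/\gamma$ is not a root of unity.
\end{enumerate}
\end{assumption}

These conditions are all contained in \cite[Assumption 7.4.1]{LLZ14}. In place of (iii), that assumption asks for all inner twist characters of $f$ and $g$ to be trivial at $q$; these characters include $\eps_f^{-1}$ and $\eps_g^{-1}$. The next argument is a standard one, going back to Serre and Ribet.

\begin{proposition}\label{prop:image}
Under Assumption \ref{assump}, conditions (b) and (c) of Theorem \ref{thm:rubin} hold.
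\end{proposition}

\begin{proof}
Let $H$ be the image of $G_{\QQ^{\mathrm{ab}}}$ under $\rho_f\times\rho_g$. It is a closed subgroup of $\SL_2(\Zp)^2$, and by (ii) it surjects onto each factor. We claim that it is the whole group.

By Goursat's lemma, the image of $H$ in $\PSL_2(\FF_p)^2$ is either everything or the graph of an automorphism. Every automorphism of $\PSL_2(\FF_p)$ is induced by $\PGL_2(\FF_p)$, so in the second case we may choose bases which make this image the diagonal. It is normalized by the image of $G_\QQ$, and $\PSL_2(\FF_p)$ has trivial centralizer in $\PGL_2(\FF_p)$. So the projective representations of $f$ and $g$ modulo $p$ coincide. Comparing $\operatorname{trace}^2/\det$ at $\Frob_q$ now contradicts (iii).

Thus $H$ surjects onto $\PSL_2(\FF_p)^2$, and hence onto the perfect group $\SL_2(\FF_p)^2$. For $p\ge5$, no proper closed subgroup of $\SL_2(\Zp)^2$ has this property \cite[Theorem 2.1]{Ribet}. This proves the claim. It follows that $\bV$ is irreducible, and that we may take for $\nu_2$ an element with image $(-1,1)$.

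The character $\eps$ is nontrivial and has conductor prime to $p$, so there is $\nu_1\in G_{\QQ(\mu_{p^\infty})}$ with $\eps(\nu_1)\ne1$. Put $d_1=\det\rho_f(\nu_1)$ and $d_2=\det\rho_g(\nu_1)$. Then $d_1d_2\ne1$, and by symmetry we may suppose that $d_2\ne1$. By the claim, we can multiply $\nu_1$ by an element of $G_{\QQ^{\mathrm{ab}}}$ to arrange that
\[ \rho_f(\nu_1)=J=\begin{pmatrix}1&1\\0&d_1\end{pmatrix},\qquad\rho_g(\nu_1)=\begin{pmatrix}1&0\\0&d_2\end{pmatrix}.\]
Then $\nu_1$ acts on $\bV$ as $J\oplus d_2J$. The matrix $J-1$ has rank one, and $d_2J-1$ is invertible.
\end{proof}

\subsection{The Euler system}

The relation in Corollary \ref{cor:classes} contains an unwanted multiple of $\ell-1$. We remove it by an explicit form of \cite[Lemma 9.6.1]{Rubin}. For each $\ell\nmid Npc$, fix an element $\sigma_\ell\in\Gal(\QQ^{\mathrm{ab}}/\QQ)$ which raises roots of unity of order prime to $\ell$ to the $\ell$-th power, and put $G_\ell=1-\eps(\ell)\sigma_\ell^{-2}$.

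\begin{proposition}\label{prop:ES}
For squarefree $m$ prime to $Npc$, define
\[ \bc_m=\frac1m\sum_{d\mid m}\ \prod_{\ell\mid d}(-\sigma_\ell^{-1})\prod_{\ell\mid m/d}G_\ell\cdot\res_d^m\bz_d\ \in H^1(\QQ(\mu_m),\bT).\]
Then $\bc_1=\bz_1$, and $\cores_m^{m\ell}\bc_{m\ell}=P_\ell(\ell^{-1}\sigma_\ell^{-1})\,\bc_m$ for all $\ell\nmid mNpc$.
\end{proposition}

\begin{proof}
For $d\mid m$ we have
\[ \cores_m^{m\ell}\res_d^{m\ell}=(\ell-1)\res_d^m,\qquad\cores_m^{m\ell}\res_{d\ell}^{m\ell}=\res_d^m\cores_d^{d\ell}.\]
So, by Corollary \ref{cor:classes}, the terms of $\bc_{m\ell}$ indexed by $d$ and $d\ell$ together corestrict to the term of $\bc_m$ indexed by $d$, multiplied by
\[ \frac1\ell\Big((\ell-1)G_\ell-\big((\ell-1)G_\ell-\ell P_\ell(\ell^{-1}\sigma_\ell^{-1})\big)\Big)=P_\ell(\ell^{-1}\sigma_\ell^{-1}).\qedhere\]
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}\label{thm:selmer}
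If Assumption \ref{assump} holds and $L_p(f,g,1)\ne0$, then $\Sel_{\{p\}}(\QQ,\bT^\vee(1))$ is finite.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:rubin} to the classes of Proposition \ref{prop:ES}. Conditions (b) and (c) are Proposition \ref{prop:image}. By Assumption \ref{assump}(iv) and Proposition \ref{prop:local}, the classes $\bz_d$ are finite away from $p$, and hence so are the $\bc_m$.

It remains to show that $\bc_1=\bz_1$ is not torsion. In the proof of Proposition \ref{prop:local} we saw that $\beta\gamma/p\ne1$ and $\beta\delta/p\ne1$. The numbers $\alpha\gamma$ and $\alpha\delta$ have complex absolute value $p$. Thus $\cE\ne0$, and Theorem \ref{thm:BDR} applies. Its remaining factors are nonzero, because $\beta/\alpha$ has complex absolute value $1$ and $p$-adic valuation $1$, and because $c>1$. Hence $\log\bz_1\ne0$.
\end{proof}

\begin{remark}
Theorem 7.4.2 of \cite{LLZ14} is phrased in terms of a function $\mathcal{D}_\fp(f,g,1/N')$, where $N'$ is a common multiple of $N_f$ and $N_g$ prime to $p$. This is the $p$-adic $L$-function of the same Dirichlet series, with $L_{(N')}(\eps,2s-2)$ in place of $L_{(N)}(\eps,2s-2)$. Up to a nonzero normalizing constant, its value at $1$ is
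\[ L_p(f,g,1)\prod_{q\mid N',\ q\nmid N}\big(1-\eps(q)\big),\]
the product being over primes. The hypothesis made there thus implies $L_p(f,g,1)\ne0$, so Theorem \ref{thm:selmer} gives that theorem in full.
\end{remark}

\end{document}
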